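\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FT}{\mathrm{FT}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\len}{len}

\title{A short proof that adjacent cycle chains are $e$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that once the colors of two adjacent vertices are fixed, the coloring sum of a cycle is an $e$-positive combination of those of cliques. We then compute the effect of attaching a clique to a graph by one telescoping sum. Together, these give a short proof of the theorem of Tom and Vailaya that chains of cycles and cliques joined at adjacent vertices are $e$-positive. We also recover their explicit formulas and their result on attaching a cycle to an arbitrary graph.
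\end{abstract}

\section{Introduction}

Stanley \cite{Stanley} introduced the chromatic symmetric function $X_G$ as a generating function for the proper colorings of a graph $G$. The graph is called $e$-positive if $X_G$ has non-negative coefficients in the elementary basis. The Stanley--Stembridge conjecture \cite{SS}, which Guay-Paquet \cite{GP} reduced to the $e$-positivity of unit interval graphs, was proved by Hikita \cite{Hikita}. Among the $e$-positive graphs outside that class are the adjacent cycle chains of Tom and Vailaya \cite{TV}. They split $X_G$ into pieces $X_G^{(i)}$ and showed, with an explicit formula, that attaching a cycle keeps these pieces $e$-positive. Their proof cuts and reglues signed objects called forest triples, and rests on a five-step sign-reversing involution. To allow cliques in the chain, they use a further involution of Tom \cite{Tom}.

The idea of strengthening $e$-positivity at a distinguished vertex goes back to Gebhard and Sagan \cite{GS}, who used it for chains of cliques; related rooted functions appear in \cite{AWW,LW,Pawlowski}. In \cite{TV2}, Tom and Vailaya expressed gluing as multiplication of forest triple matrices, and used Hikita's tableaux to allow unit interval graphs in the chain. Vailaya \cite{Vailaya} then proved that proper circular arc graphs are $e$-positive, using matrices that count colorings with prescribed colors on marked vertices. Our setup is the case of his with one marked vertex at each end. In particular, the gluing rule~\eqref{eq:glue} appears there, and our functions $e_i[c]$ are, up to scaling, the entries of his first change of basis matrix.

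What we add is the observation that cycles reduce to cliques (Lemma~\ref{lem:cycle}). It comes from the classical substitution for words with no equal adjacent letters \cite[Example~III.24]{FS}, whose enumerators were studied in \cite{CSV,Stanley,EW}; we have not seen it applied to chains. The rule for attaching a clique (Lemma~\ref{lem:clique}) is known in other language \cite{GS,Tom}, and we prove it directly by comparing coefficients. These two lemmas give $e$-positivity and the explicit formulas, for cycles and cliques at once. The argument uses no forest triples, involutions or tableaux, and assumes no earlier result on chromatic symmetric functions.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:rooted} defines the pieces in terms of colorings. Section~\ref{sec:cycles} reduces cycles to cliques. In Section~\ref{sec:chains} we prove the main theorem and deduce formulas such as
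\begin{equation}\label{eq:twocycles}
X_{C_a+C_b}=\sum_{k=1}^{b}(k-1)\,w_{b-k}\sum_{0\le u<k\le v}(v-u)(u+v-k)\,e_ue_v\,w_{a+k-1-u-v},
\end{equation}
where the $e$-positive functions $w_m$ are defined in Equation~\eqref{eq:w}. Section~\ref{sec:cliques} proves the rule for cliques. Section~\ref{sec:forest}, which is not needed for $e$-positivity, shows that our pieces are those of \cite{TV} and derives the theorem in its original form, as a statement about first-preserving involutions.

\section{Background}\label{sec:background}

A graph $G$ has vertices $1,\ldots,|G|$ and no loops. For $a\ge2$, the cycle $C_a$ is the path $1,2,\ldots,a$ together with the edge $(a,1)$, so that $C_2$ is a single edge. The clique on $a$ vertices is $K_a$. A \emph{color} is a positive integer, and all computations take place in $\mathbb{Q}[[x_1,x_2,\ldots]]$. We let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one.

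\begin{definition}
A coloring $\kappa$ of the vertices of $G$ is \emph{proper} if adjacent vertices receive different colors. The \emph{chromatic symmetric function} is
\[
X_G=\sum_{\kappa\text{ proper}}x_{\kappa(1)}\cdots x_{\kappa(|G|)}.
\]
\end{definition}

\begin{definition}
For a finite set $S$ of colors, let $x_S=\prod_{c\in S}x_c$. Let $e_n=\sum_{|S|=n}x_S$, so $e_0=1$. A symmetric function is \emph{$e$-positive} if it is a polynomial in $e_1,e_2,\ldots$ with non-negative coefficients.
\end{definition}

We write $\alpha\models m$ if $\alpha=(\alpha_1,\ldots,\alpha_l)$ is a composition of $m$, that is, a tuple of positive integers with sum $m$. We put $\len(\alpha)=l$ and $e_\alpha=e_{\alpha_1}\cdots e_{\alpha_l}$. The only composition of $0$ is the empty one.

\begin{definition}
The graph $H+G$ is obtained by increasing the labels of $G$ by $|H|-1$ and taking the union with $H$. Thus the last vertex of $H$ is glued to the first vertex of $G$. An \emph{adjacent cycle+clique chain} is a sum $H_1+\cdots+H_m$ of cycles and cliques. It is an \emph{adjacent cycle chain} if every summand is a cycle.
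\end{definition}

\section{Rooted Colorings}\label{sec:rooted}

To glue graphs, we keep track of the colors of their first and last vertices.

\begin{definition}
Let $X_G[c]$ be the part of the sum $X_G$ with $\kappa(1)=c$, and let $X_G[c,d]$ be the part with $\kappa(1)=c$ and $\kappa(|G|)=d$. Similarly, let
\[
e_n[c]=\sum_{|S|=n,\ c\in S}x_S
\qquad\text{and}\qquad
e_n[c,d]=\sum_{|S|=n,\ c,d\in S}x_S\quad(c\ne d).
\]
\end{definition}

A proper coloring of $H+G$ consists of proper colorings of $H$ and $G$ that agree at the shared vertex, so
\begin{equation}\label{eq:glue}
X_{H+G}[c]=\sum_d\frac{X_H[c,d]\,X_G[d]}{x_d}.
\end{equation}

\begin{definition}
Symmetric functions $X_G^{(1)},X_G^{(2)},\ldots$, all but finitely many of them zero, are \emph{pieces} of $G$ if
\begin{equation}\label{eq:pieces}
X_G[c]=\sum_{i\ge1}X_G^{(i)}\,e_i[c]\qquad\text{for every color }c.
\end{equation}
\end{definition}

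Since $\sum_ce_i[c]=ie_i$, summing over $c$ gives
\begin{equation}\label{eq:total}
X_G=\sum_{i\ge1}ie_i\,X_G^{(i)}.
\end{equation}
Hence a graph with $e$-positive pieces is $e$-positive.

\begin{example}
We have $X_{K_1}[c]=x_c=e_1[c]$, so $K_1$ has pieces $1,0,0,\ldots$.
\end{example}

\begin{remark}
Lemma~\ref{lem:same} will show that every graph has exactly one sequence of pieces, the one defined in \cite{TV}. Nothing before Section~\ref{sec:forest} depends on this.
\end{remark}

\section{Cycle Graphs}\label{sec:cycles}

In this section, we write a cycle in terms of cliques. For $n\ge2$ and $c\ne d$, a clique satisfies
\begin{equation}\label{eq:Kn}
X_{K_n}[c,d]=(n-2)!\,e_n[c,d].
\end{equation}

\begin{definition}
We define $e$-positive functions
\begin{equation}\label{eq:w}
w_m=\sum_{\alpha\models m}(\alpha_1-1)\cdots(\alpha_l-1)\,e_\alpha,
\qquad\text{so that}\qquad
\sum_{m\ge0}w_m=\frac{1}{1-\sum_{n\ge1}(n-1)e_n}.
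\end{equation}
Here $w_0=1$, and $w_m=0$ for $m<0$.
\end{definition}

\begin{lemma}\label{lem:cycle}
For $a\ge2$ and distinct colors $c,d$,
\[
X_{C_a}[c,d]=\sum_{n=2}^{a}w_{a-n}\,e_n[c,d].
\]
\end{lemma}

\begin{proof}
The colorings counted on the left are the words of length $a$ that start with $c$, end with $d$, and have no two equal adjacent letters. Put $z_b=x_b/(1+x_b)$ for each color $b$, so that $x_b=z_b+z_b^2+\cdots$. This substitution stretches each letter into a non-empty run, and so produces every word from $c$ to $d$ exactly once as $a$ varies. Therefore
\[
\sum_{a\ge2}X_{C_a}[c,d]=\frac{z_cz_d}{1-\sum_bz_b}
=\frac{\sum_{S\ni c,d}x_S}{\sum_S(1-|S|)\,x_S}
=\frac{\sum_{n\ge2}e_n[c,d]}{1-\sum_{n\ge1}(n-1)e_n},
\]
where the second step multiplies numerator and denominator by $\prod_b(1+x_b)=\sum_Sx_S$. Now take the terms of degree $a$.
\end{proof}

\begin{example}
Since $w_1=0$ and $w_2=e_2$, we get $X_{C_4}[c,d]=e_4[c,d]+e_2\cdot e_2[c,d]$. So $C_4$ behaves like $\frac12K_4+e_2K_2$, read as a linear combination.
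\end{example}

\section{Adjacent Cycle Chains}\label{sec:chains}

It remains to see what a clique does to a single term of Equation~\eqref{eq:pieces}.

\begin{definition}
For $i,k\ge1$ and $j\ge0$, let
\[
m_k(i,j)=\begin{cases}|i-k|,&\text{if exactly one of $i,j$ is less than $k$},\\0,&\text{otherwise}.\end{cases}
\]
\end{definition}

The following lemma is proved in Section~\ref{sec:cliques}.

\begin{lemma}\label{lem:clique}
For $n\ge2$, $k\ge1$, and any color $c$,
\[
\sum_{d\ne c}\frac{e_n[c,d]\,e_k[d]}{x_d}=\sum_{\substack{i\ge1,\ j\ge0\\i+j=n+k-1}}m_k(i,j)\,e_j\,e_i[c].
\]
\end{lemma}

With it, the main theorem is a substitution.

\begin{theorem}\label{thm:main}
Let $a\ge2$, and let $G'$ be a graph with pieces $X_{G'}^{(k)}$. If these are $e$-positive, then $C_a+G'$ and $K_a+G'$ have $e$-positive pieces. Whether or not they are, the pieces and the chromatic symmetric function of $G=C_a+G'$ are
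\begin{equation}\label{eq:main}
X_G^{(i)}=\sum_{k\ge1}X_{G'}^{(k)}B_{a,k}^{(i)}
\qquad\text{and}\qquad
X_G=\sum_{k\ge1}X_{G'}^{(k)}B_{a,k},
\end{equation}
where
\begin{align}
B_{a,k}^{(i)}&=\sum_{j\ge0}m_k(i,j)\,e_j\,w_{a+k-1-i-j},\label{eq:Bi}\\
B_{a,k}&=\sum_{0\le u<k\le v}(v-u)(u+v-k)\,e_ue_v\,w_{a+k-1-u-v}.\label{eq:B}
\end{align}
\end{theorem}

\begin{proof}
Let $H$ be $C_a$ or $K_a$. Its first and last vertices are adjacent, so $X_H[c,c]=0$. For $c\ne d$, Lemma~\ref{lem:cycle} and Equation~\eqref{eq:Kn} give $X_H[c,d]=\sum_{n\ge2}h_n\,e_n[c,d]$, where $h_n=w_{a-n}$ for the cycle and $h_n=(a-2)!\,\chi(n=a)$ for the clique. By Equation~\eqref{eq:glue} and Lemma~\ref{lem:clique},
\begin{align*}
X_{H+G'}[c]&=\sum_{k\ge1}X_{G'}^{(k)}\sum_{n\ge2}h_n\sum_{d\ne c}\frac{e_n[c,d]\,e_k[d]}{x_d}\\
&=\sum_{k\ge1}X_{G'}^{(k)}\sum_{n\ge2}h_n\sum_{i+j=n+k-1}m_k(i,j)\,e_j\,e_i[c].
\end{align*}
The coefficients of the $e_i[c]$ are pieces of $H+G'$, and they are $e$-positive if the $X_{G'}^{(k)}$ are.

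For the cycle, substituting $n=i+j-k+1$ gives the formula for $X_G^{(i)}$. The condition $n\ge2$ can be dropped, because $m_k(i,j)\ne0$ forces $i>k$ or $j\ge k$. The formula for $X_G$ follows from Equation~\eqref{eq:total}: for $u<k\le v$, the terms with $\{i,j\}=\{u,v\}$ have total coefficient $u(k-u)+v(v-k)=(v-u)(u+v-k)$.
\end{proof}

\begin{remark}
Expanding $w$ turns Equations~\eqref{eq:Bi} and~\eqref{eq:B} into the sums over compositions $\alpha$ in \cite[Section~6]{TV}. In the first, take $j=\alpha_1$ if $i<k$ and $j=\alpha_1-1$ if $i\ge k$. In the second, take $(u,v)=(\alpha_1-1,\alpha_2)$.
\end{remark}

\begin{corollary}
Every adjacent cycle+clique chain, and in particular every adjacent cycle chain, is $e$-positive.
\end{corollary}

\begin{proof}
Summands equal to $K_1$ do not change a sum. So we may start from $K_1$, whose pieces are $e$-positive, and attach the other summands from right to left by Theorem~\ref{thm:main}. Then we apply Equation~\eqref{eq:total}.
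\end{proof}

\begin{corollary}
For $a,b\ge2$, we have $X_{C_b}^{(k)}=(k-1)\,w_{b-k}$, and Equation~\eqref{eq:twocycles} holds.
\end{corollary}

\begin{proof}
Taking $G'=K_1$ gives $X_{C_b}^{(k)}=B_{b,1}^{(k)}=(k-1)\,w_{b-k}$. Now take $G'=C_b$.
\end{proof}

\begin{example}
The only non-zero piece of $C_3$ is $X_{C_3}^{(3)}=2$, so
\[
X_{C_4+C_3}=2B_{4,3}=36e_6+24e_5e_1+20e_4e_2+4e_3e_2e_1.
\]
\end{example}

\section{Clique Identity}\label{sec:cliques}

In this section, we prove Lemma~\ref{lem:clique}. We take $\binom{\ell}{s}=0$ unless $0\le s\le\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Consider pairs $(P,Q)$ of sets of colors with $c\in Q$ and $|P|+|Q|=n+k-1$. The product $e_j\,e_i[c]$ is the sum of $x_Px_Q$ over the pairs with $|P|=j$. The left side of the lemma is the sum of $|P\setminus Q|\,x_Px_Q$ over the pairs with $|P|=k$. Indeed, $x_P$ comes from $e_k[d]$ and $x_Q$ comes from $e_n[c,d]/x_d$, and $d$ can be any element of $P\setminus Q$.

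Fix a monomial of the form $x_Px_Q$. Suppose that $q$ variables have exponent $2$ in it, and that $\ell$ variables other than $x_c$ have exponent $1$. Let $\varepsilon=1$ if $x_c$ has exponent $1$, and $\varepsilon=0$ otherwise. A pair with this monomial is determined by $P\setminus Q$, which is an arbitrary subset of those $\ell$ colors. If this subset has size $s$, then
\[
|P|=q+s\qquad\text{and}\qquad|Q|=q+\varepsilon+\ell-s.
\]
Put $h=k-q$. The coefficient of our monomial on the left side is $h\binom{\ell}{h}$. Since $m_k(i,j)=(i-k)\bigl(\chi(j<k)-\chi(i<k)\bigr)$, its coefficient on the right side is
\[
\sum_s(\varepsilon+\ell-s-h)\bigl(\chi(s<h)-\chi(\varepsilon+\ell-s<h)\bigr)\binom{\ell}{s}.
\]
We may delete the $\varepsilon$ inside $\chi$, since this only affects a term whose first factor is zero. Replacing $s$ by $\ell-s$ in the subtracted part then leaves
\[
\sum_{s<h}(\ell-2s)\binom{\ell}{s}
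=\sum_{s<h}\left((s+1)\binom{\ell}{s+1}-s\binom{\ell}{s}\right)
=h\binom{\ell}{h}.\qedhere
\]
\end{proof}

\section{Forest Triples}\label{sec:forest}

The proof of $e$-positivity is complete. We now translate Theorem~\ref{thm:main} into the language of \cite{Tom,TV}. Each graph is given a total order on its edges. The largest edge of $C_a$ is $(a,1)$, and a sum of graphs keeps the order within each summand.

\begin{definition}
A \emph{broken circuit} is the edge set of a cycle with its largest edge removed. An \emph{NBC forest} is a spanning subgraph containing no broken circuit, and its \emph{root tree} is the component of vertex $1$. A \emph{forest triple} $\mathcal F$ is an NBC forest together with a composition $\alpha\models|T|$ and an integer $1\le r\le\alpha_1$ for each of its trees $T$. Its sign is the product of the numbers $(-1)^{\len(\alpha)-1}$, and it is \emph{unit} if every $\alpha$ has one part.

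The partition $\type'(\mathcal F)$ consists of the parts of all these compositions, except for the part $\alpha_1$ of the root tree. The set $\FT^{(i)}(G)$ consists of the forest triples whose root tree has $\alpha_1=i$ and $r=1$.
\end{definition}

The sum in the next lemma is the definition of $X_G^{(i)}$ in \cite{TV}.

\begin{lemma}\label{lem:same}
Every graph $G$ has exactly one sequence of pieces, namely
\[
X_G^{(i)}=\sum_{\mathcal F\in\FT^{(i)}(G)}\sign(\mathcal F)\,e_{\type'(\mathcal F)}.
\]
\end{lemma}

\begin{proof}
We use Whitney's argument \cite{Whitney}, as in \cite{Stanley,Tom}, but with the color of vertex $1$ fixed. Given any coloring, sum $(-1)^{|E(F)|}$ over the NBC forests $F$ whose edges are all monochromatic. For a proper coloring the sum is $1$. Otherwise it is $0$, since the largest monochromatic edge lies in no monochromatic broken circuit and can be freely added or removed. Writing $R$ for the root tree, we get
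\[
X_G[c]=\sum_{F}(-1)^{|R|-1}x_c^{|R|}\prod_{T\ne R}\ \sum_d(-1)^{|T|-1}x_d^{|T|}.
\]
The terms of degree $n$ in $x_c/(1+x_c)=\bigl(\sum_{i\ge1}e_i[c]\bigr)/(1+e_1+e_2+\cdots)$ are
\[
(-1)^{n-1}x_c^n=\sum_{\alpha\models n}(-1)^{\len(\alpha)-1}e_{\alpha_1}[c]\,e_{\alpha_2}\cdots e_{\alpha_l}.
\]
Substitute this for every tree. For $T\ne R$, the sum over $d$ turns $e_{\alpha_1}[d]$ into $\alpha_1e_{\alpha_1}$, and the factor $\alpha_1$ counts the choices of $r$. So the stated sums are pieces of $G$.

For uniqueness, $e_i[c]=\sum_{s=1}^i(-1)^{s-1}e_{i-s}x_c^s$ is a polynomial of degree $i$ in $x_c$ whose coefficients do not depend on $c$. Two different sequences of pieces would thus give a non-zero polynomial over an integral domain with the infinitely many roots $x_1,x_2,\ldots$.
\end{proof}

\begin{definition}
A \emph{first-preserving involution} for $G$ is an involution on its forest triples that preserves $\type'$ and the values $\alpha_1$ and $r$ of the root tree, fixes only unit forest triples, and reverses the sign of every forest triple that it moves.
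\end{definition}

Because the fixed points must be unit, we need an upper bound on the pieces as well as their positivity.

\begin{theorem}[{\cite[Section~6]{TV}}]\label{thm:involution}
If $G'$ has a first-preserving involution, then so does $G=C_a+G'$.
\end{theorem}

\begin{proof}
Write $f\le g$ if $g-f$ is $e$-positive. Let $U_G^{(i)}$ be the sum of $e_{\type'(\mathcal F)}$ over the unit $\mathcal F\in\FT^{(i)}(G)$. Equivalently, it is the sum of $\prod_{T\ne R}|T|\,e_{|T|}$ over the NBC forests whose root tree $R$ has $i$ vertices. Then $G$ has a first-preserving involution if and only if
\[
0\le X_G^{(i)}\le U_G^{(i)}\qquad\text{for all }i.
\]
Indeed, consider the forest triples with $\type'=\lambda$ whose root tree has $\alpha_1=i$ and a given $r$. By Lemma~\ref{lem:same}, the number of fixed points among them must be the coefficient of $e_\lambda$ in $X_G^{(i)}$. Conversely, if we can choose that many unit forest triples to fix, the rest can be matched in pairs of opposite sign.

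The same criterion holds for $G'$, so Theorem~\ref{thm:main} gives $0\le X_G^{(i)}\le\sum_kU_{G'}^{(k)}B_{a,k}^{(i)}$. We show that the last sum is at most $U_G^{(i)}$. Each cycle of $G$ lies in one summand, so the NBC forests of $G$ are the unions of those of $C_a$ and $G'$. Fix an NBC forest of $G'$ whose root tree has $k$ vertices. Weight each extension of it to $G$ by $\prod|T|\,e_{|T|}$, taken over the trees $T\ne R$ that meet $C_a$. It suffices to find extensions with $|R|=i$ and total weight at least $B_{a,k}^{(i)}$. Put $t=a+k-1-i$. We may assume $t\ge0$ and $i\ne k$, since otherwise $B_{a,k}^{(i)}=0$. The forests below are NBC, because $C_2$ has no broken circuit and the only one of $C_a$ for $a\ge3$ is the path $1,2,\ldots,a$.

\medskip\noindent\textbf{Case 1: $i<k$.}
For each $\beta\models t$ with $\beta_1\ge k$, cut the path $a,a-1,\ldots,1$ into consecutive arcs with $\beta_1-k+1,\beta_2,\ldots,\beta_l,i$ vertices. The total weight is
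\[
\sum_\beta\beta_1\cdots\beta_l\,e_\beta\ \ge\ \sum_\beta(k-i)(\beta_2-1)\cdots(\beta_l-1)\,e_\beta=B_{a,k}^{(i)}.
\]

\noindent\textbf{Case 2: $i>k$.}
Choose one of the $i-k$ arcs that have $i-k$ edges and contain the edge $(a,1)$. For each $\beta\models t$, cut the other $t$ vertices of the cycle into consecutive arcs with $\beta_1,\ldots,\beta_l$ vertices. If $t=0$, the total weight is $i-k=B_{a,k}^{(i)}$. Otherwise it is at least
\[
(i-k)\sum_{\beta\models t}\beta_1(\beta_2-1)\cdots(\beta_l-1)\,e_\beta=(i-k)\sum_{j\ge0}e_jw_{t-j}\ \ge\ B_{a,k}^{(i)}.\qedhere
\]
\end{proof}

\section{Further Directions}

\paragraph{Gluing Along an Edge:}
Tom and Vailaya \cite{TV} ask about attaching a cycle at two vertices, and Lemma~\ref{lem:cycle} applies there too. Suppose $(1,2)$ is an edge of $G$. Let $H*G$ be the graph obtained by identifying the first and last vertices of $H$ with the vertices $1$ and $2$ of $G$. Summing over the colors of these two vertices gives
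\[
X_{C_a*G}=\sum_{n=2}^a\frac{w_{a-n}}{(n-2)!}\,X_{K_n*G}.
\]
So $C_a*G$ is $e$-positive whenever $K_2*G,\ldots,K_a*G$ are. It would be interesting to find a similar reduction for chains in which each cycle shares an edge with the next.

\end{document}
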